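\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\hyp}{\mathbb H}
\newcommand{\To}{\longrightarrow}
\newcommand{\NH}{\mathcal{NH}}
\newcommand{\PML}{\mathcal{PML}}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Ergodicity of normal subgroups of the mapping class group on $PSL_2\R$ character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mapping class group of a closed surface acts on the $PSL_2\R$ character variety, and Goldman conjectured that it acts ergodically on the non-extremal components. We ask how much of the group is needed. We prove that every non-central normal subgroup acts ergodically, and is even weakly mixing, on the characters of a given non-extremal Euler class which take some simple closed curve to a non-hyperbolic element. (Genus $2$ with Euler class $0$ is excluded, as it must be.) So wherever Goldman's conjecture holds, it holds for the Torelli group and for every other such subgroup. This includes the whole Euler class zero component in genus at least $3$. In the other direction, a subgroup is never ergodic if its orbit of some non-separating curve fails to be dense among projective measured laminations.

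Our technique is to find one character at which two curves, equivalent under the subgroup, are both elliptic. Near this character their Dehn twists rotate with independent frequencies, which forces invariant functions to be constant along twist orbits. Ergodicity of the full group then carries the conclusion almost everywhere.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Changing basis on a budget}

Let $S$ be a closed oriented surface of genus $g \geq 2$. The Euler class of a representation $\rho: \pi_1(S) \To PSL_2\R$ is an integer $e$ with $|e| \leq 2g-2$. Write $X_e$ for the space of conjugacy classes of non-elementary representations with Euler class $e$; we call its points \emph{characters}. The mapping class group $\mcg(S)$ acts on $X_e$ and preserves Goldman's symplectic measure. When $|e| = 2g-2$ this is the properly discontinuous action on Teichm\"uller space. For the other values of $e$, Goldman conjectured that the action is ergodic \cite{Goldman06}.

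Mathews \cite{Mathews} put this kind of ergodicity to geometric use. To realise representations as holonomies of cone-manifold structures, he starts from a non-separating simple closed curve with elliptic image, and builds by hand a single good representation of a punctured torus containing it. Nearby representations are also good. By Goldman's ergodicity theorem for the punctured torus \cite{Goldman03}, a change of basis then brings almost every representation with an elliptic curve into the good set.

In this paper we restrict the changes of basis. Suppose we may only use mapping classes which act trivially on homology, or which lie in some other normal subgroup $N$. Is the action still ergodic?

For compact target groups this question has a history. Goldman proved that $\mcg(S)$ is ergodic on the $SU(2)$ character variety \cite{Goldman97}. Funar--March\'e proved the same for the Johnson kernel \cite{FM}, and Bouilly treated the Torelli group for compact semisimple groups \cite{Bouilly}. March\'e--Wolff showed that for normal subgroups in general, almost every $SU(2)$ orbit is dense \cite{MW21}.

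For $PSL_2\R$, so far as we know, no subgroup of infinite index has been shown to act ergodically on any component. The measure is infinite, so recurrence does not come for free. A Dehn twist pushes a typical character off to infinity if its curve is hyperbolic there. Moreover $N$ need not contain any twists: there are normal subgroups in which every non-trivial element is pseudo-Anosov \cite{DGO}. We shall nonetheless answer the question by Mathews' strategy, starting from an elliptic curve and building one good configuration by hand.

\subsection{Results and discussion}

Let $\NH_e \subset X_e$ be the set of characters taking some essential simple closed curve to a non-hyperbolic element. Throughout the paper we assume
\begin{equation}
\label{standing}
|e| \leq 2g-3, \qquad (g,e) \neq (2,0).
\end{equation}
In the excluded case $(g,e) = (2,0)$ even the full group fails to be ergodic \cite{MW16}. Our starting point is the following.

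\begin{thm}[March\'e--Wolff {\cite[theorem 1.6]{MW16}}]
\label{thm:MW}
The action of $\mcg(S)$ on $\NH_e$ is ergodic.
\end{thm}

Goldman's conjecture therefore says that $\NH_e$ is conull in $X_e$, which is a measurable form of a question of Bowditch \cite{Bowditch}. March\'e--Wolff proved that $\NH_{\pm 1} = X_{\pm 1}$ in genus $2$ \cite[theorem 1.4]{MW16}. Recently Lin proved that $\NH_0 = X_0$ in every genus \cite[theorem 1.2]{Lin}, and Wan proved that $\NH_e$ is conull for a range of small non-zero $e$ \cite{Wan}. The Torelli group appears in the work of Bobb--Farre--Smillie \cite{BFS}, who find elliptic separating curves for representations close to non-compact solvable ones.

Our main theorem is as follows. The centre of $\mcg(S)$ is trivial for $g \geq 3$ and has order $2$ for $g=2$, so its hypothesis on $N$ is plainly necessary.

\begin{thm}
\label{thm:main}
Let $N$ be a normal subgroup of $\mcg(S)$ not contained in the centre.
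\begin{enumerate}
\item The action of $N$ on $\NH_e$ is ergodic.
\item For every ergodic measure-preserving action of $N$ on a standard probability space $Z$, the diagonal action on $\NH_e \times Z$ is ergodic.
\item For every isometric action of $N$ on a separable metric space $M$, every measurable $N$-equivariant map $\NH_e \To M$ is almost everywhere constant.
\end{enumerate}
\end{thm}

Property 2 is \emph{weak mixing}, and property 3 is \emph{isometric ergodicity}; see \cite{GW}. To our knowledge these two are new even for $N = \mcg(S)$. Combining the theorem with the results of Lin and March\'e--Wolff gives entire components.

\begin{cor}
\label{cor:components}
If $g \geq 3$, every non-trivial normal subgroup of $\mcg(S)$ acts ergodically on $X_0$. If $g=2$, every non-central normal subgroup acts ergodically on $X_1$ and on $X_{-1}$. In particular this holds for the Torelli group and each term of the Johnson filtration.
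\end{cor}

The same is true throughout Wan's range. We do not prove Goldman's conjecture for the remaining $e$; there our theorem concerns $\NH_e$ only. For each $e$, it shows that the conjecture is equivalent to its analogue for any one non-central normal subgroup.

As a further consequence, one non-hyperbolic curve almost surely brings a great many others with it.

\begin{cor}
\label{cor:homology}
For almost every $[\rho] \in \NH_e$, every primitive class in $H_1(S;\Z)$ is represented by infinitely many simple closed curves with elliptic image.
\end{cor}

Some largeness of the subgroup is essential. Let $\PML$ denote the sphere of projective measured laminations on $S$.

\begin{thm}
\label{thm:converse}
If a subgroup $H$ of $\mcg(S)$ acts ergodically on $\NH_e$, then the $H$-orbit of every non-separating simple closed curve is dense in $\PML$.
\end{thm}

For instance a handlebody group is never ergodic, since the meridians are not dense \cite{Masur}. We do not know how far the necessary condition is from being sufficient, nor which individual orbits are dense.

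\begin{qn}
Is there a subgroup whose orbits of curves are dense in $\PML$, but which is not ergodic on $\NH_e$?
\end{qn}

\begin{qn}
For $N$ as in theorem \ref{thm:main}, does every faithful character in $\NH_e$ have an $N$-orbit which is dense in $\NH_e$?
\end{qn}

\subsection{Structure of this paper}

In section \ref{sec:background} we recall twist flows and show that the rotation angles of distinct elliptic curves are independent. The comparison of a Dehn twist with a circle flow is due to Goldman \cite{Goldman97}; see also \cite{GX}.

In section \ref{sec:two} we build the good configuration: two distinct curves $a,b$ in one $N$-orbit which are simultaneously elliptic. This step has no counterpart for compact groups, where all elements are elliptic.

In section \ref{sec:frequencies} we compare the frequencies of the twists $T_a$ and $T_b$. The idea of exploiting the elements $T_b^n T_a^{-n}$ of a normal subgroup appears in \cite{MW21}; here we use them through Fourier analysis. In section \ref{sec:together} we assemble the proof of theorem \ref{thm:main} and its corollaries.

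Finally, in section \ref{sec:converse} we prove theorem \ref{thm:converse}.

\section{Background}
\label{sec:background}

A \emph{curve} is an isotopy class of essential simple closed curves on $S$. We orient each curve once and for all, but two curves are called distinct only if they differ as unoriented curves. We write $i(a,b)$ for geometric intersection number and $T_a$ for the Dehn twist about $a$. Standard facts about $\mcg(S)$ can be found in \cite{Primer}.

\subsection{The character variety}

The space $X_e$ is a real analytic symplectic manifold \cite{Goldman84}; let $\mu$ be its symplectic measure. A mapping class $\varphi$ acts by $\varphi[\rho] = [\rho \circ \varphi^{-1}]$, and preserves $\mu$. A level set of an analytic function on an open subset of $X_e$ is null unless it has non-empty interior. To rule out the latter we use faithful representations.

\begin{thm}[DeBlois--Kent \cite{DK}]
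\label{thm:DK}
Faithful representations are dense in the space of all representations $\pi_1(S) \To PSL_2\R$.
\end{thm}

For example, the characters at which a given curve has trace $0$ form a null set, since none of them is faithful.

\subsection{Twisting}

Fix an auxiliary hyperbolic metric on $S$. Let $c$ be a curve with $\rho(c) \neq 1$, and let $V \in \mathfrak{sl}_2\R$ generate a one-parameter subgroup containing $\rho(c)$. Choose a point $p \in \tilde S$ on no lift of the geodesic $c$.

For $\gamma \in \pi_1(S)$, the segment from $p$ to $\gamma p$ crosses $m$ lifts of $c$, say. Let $c_j \in \pi_1(S)$ generate the stabiliser of the $j$th lift and translate it to the left, as seen from the segment. Write $c_j = \delta_j c^{\pm 1} \delta_j^{-1}$, and put $V_j = \pm \Ad(\rho(\delta_j)) V$. The \emph{twist deformation} of $\rho$ along $c$ is the family of representations
\begin{equation}
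\label{twist}
\rho_s(\gamma) = \exp(sV_1) \cdots \exp(sV_m) \, \rho(\gamma), \qquad s \in \R;
\end{equation}
see \cite{Goldman86}. Moving $p$ changes $\rho_s$ only by conjugation. We choose the handedness of Dehn twists so that
\begin{equation}
\label{dehn}
T_c^{-n}(\gamma) = c_1^n \cdots c_m^n \, \gamma .
\end{equation}
If $\gamma$ represents a curve $b$, we may take $p$ on the axis of $\gamma$, and then $m = i(b,c)$. In particular the holonomy of a curve disjoint from $c$ does not change, up to conjugacy.

Once $\rho(\gamma)$ is lifted to $SL_2\R$, formula (\ref{twist}) lifts $\rho_s(\gamma)$ continuously in $s$. Traces along a twist deformation always refer to such a lift.

\begin{lem}
\label{lem:nonconstant}
If $\rho$ is faithful and $i(b,c) > 0$, then $\Tr \rho_s(b)$ is a non-constant analytic function of $s$.
\end{lem}

\begin{proof}
Take $p$ on the axis of an element $\gamma$ representing $b$, and put $c_{m+1} = \gamma c_1 \gamma^{-1}$. For $1 \leq j \leq m$ the elements $c_j, c_{j+1}$ have different axes, so they generate a free group of rank $2$. Their images cannot generate a solvable group, so $\rho(c_j)$ and $\rho(c_{j+1})$ have no common eigenline in $\C^2$.

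If $V$ has eigenvalues $\pm\lambda \neq 0$, then $\exp(sV_j) = e^{\lambda s} P_j + e^{-\lambda s}(1-P_j)$ for a rank one projection $P_j$. If $V$ is nilpotent, then $\exp(sV_j) = 1 + sP_j$ with $P_j = V_j$. In both cases the image and kernel of $P_j$ are eigenlines of $\rho(c_j)$. The trace is a Laurent polynomial in $e^{\lambda s}$, or a polynomial in $s$, and its coefficient of degree $m$ is
\[
\Tr \left( P_1 \cdots P_m \, \rho(\gamma) \right).
\]
This vanishes only if the kernel of some $P_j$ is the image of $P_{j+1}$, where $P_{m+1} = \rho(\gamma) P_1 \rho(\gamma)^{-1}$. We have just excluded that.
\end{proof}

\subsection{Elliptic curves and their circles}

Let $a$ be a non-separating curve. Let $E_a \subset \NH_e$ be the set of characters at which $a$ is elliptic and not of order $2$; it is open in $X_e$. Let $\theta_a: E_a \To (0,2\pi)$ be the rotation angle of $\rho(a)$, an analytic function. Normalise $V$ so that $\exp(sV)$ is rotation by $s$, and put $\Phi_a^s [\rho] = [\rho_s]$.

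This flow stays in $E_a$. To see this, note that twisting does not change $\rho$ on $\pi_1(S \setminus a)$, so it is enough that this subgroup has non-elementary image. Otherwise its image would fix the centre $q \in \hyp^2$ of $\rho(a)$. But the subgroup contains $tat^{-1}$, where $t$ is a loop crossing $a$ once, so $\rho(t)$ would fix $q$ too. Then $\rho$ would be elementary.

Thus $\Phi_a$ is an action of the circle $\R/2\pi\Z$ on $E_a$. We call its orbits \emph{$a$-circles}. It preserves $\theta_a$, and it preserves $\mu$ because it is Hamiltonian \cite{Goldman86}. By (\ref{twist}) and (\ref{dehn}),
\begin{equation}
\label{rotation}
T_a \, x = \Phi_a^{\theta_a(x)} x \qquad \text{for } x \in E_a.
\end{equation}
If $i(a,b) = 1$, then (\ref{twist}) shows that along an $a$-circle
\begin{equation}
\label{sinusoid}
\Tr \rho_s(b) = A \cos (s/2) + B \sin (s/2)
\end{equation}
for some constants $A,B$. For almost every starting point $A = \Tr \rho(b)$ is non-zero. The circle then meets $E_b$ in a non-empty open set, and $\theta_b$ is not constant on any arc of this set.

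\begin{lem}
\label{lem:nonempty}
The set $E_a$ is non-empty.
\end{lem}

\begin{proof}
Cut $S$ into a punctured torus containing $a$ and a surface $W$. Since $|e| \leq 2g-3$, there is a representation of $\pi_1(W)$ with hyperbolic boundary holonomy and relative Euler class $e$ \cite[theorem 3.3]{Goldman88}.

On the torus, send $a$ to a rotation by an angle $\theta \notin 2\pi\Q$. Send a dual curve to a translation by $\ell > 0$ along a line through the centre of rotation. The image is non-elementary, and the commutator has trace $2 + 4\sin^2(\theta/2)\sinh^2(\ell/2)$, which takes every value greater than $2$. So we may choose $\ell$, and conjugate, to match the boundary holonomy of $W$. The torus has relative Euler class $0$, and relative Euler classes add \cite[lemma 2.2, proposition 2.4]{Mathews}.
\end{proof}

\begin{lem}
\label{lem:independent}
Let $a,b$ be distinct non-separating curves. Every level set of $\theta_b$ in $E_b$ is null. For integers $(k,l) \neq (0,0)$, every level set of $k\theta_a + l\theta_b$ in $E_a \cap E_b$ is null.
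\end{lem}

\begin{proof}
For the second claim we may assume $l \neq 0$. There is a curve $c$ with $i(c,a) = 0$ and $i(c,b) > 0$: take $c=a$ if $a$ crosses $b$, and otherwise take a curve in $S \setminus a$ crossing $b$.

A level set of positive measure would contain an open set, hence a faithful character. A small twist deformation along $c$ stays in this open set and preserves $\theta_a$. It therefore preserves $\theta_b$, contradicting lemma \ref{lem:nonconstant}. The first claim is proved in the same way, using any $c$ which crosses $b$.
\end{proof}

By Fubini's theorem we obtain two consequences. For almost every $(x,x') \in E_a \times E_a$, the numbers $2\pi, \theta_a(x), \theta_a(x')$ are linearly independent over $\Q$. For almost every $(x,x') \in (E_a \cap E_b)^2$, so are
\begin{equation}
\label{five}
2\pi, \quad \theta_a(x), \quad \theta_a(x'), \quad \theta_b(x), \quad \theta_b(x').
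\end{equation}

\section{How to be elliptic in two places at once}
\label{sec:two}

From now until the end of section \ref{sec:together}, $N$ is a non-central normal subgroup of $\mcg(S)$. In this section we prove the following.

\begin{prop}
\label{prop:two}
There are distinct non-separating curves $a,b$ in the same $N$-orbit such that $\mu(E_a \cap E_b) > 0$.
\end{prop}

We will look along a single circle. Each of our two curves is elliptic somewhere on it, and the difficulty is to make the two places agree. We therefore use two sequences of curves. For one the elliptic place rotates around the circle, and for the other it converges.

\begin{proof}
It is enough to find one character at which both curves are elliptic. Indeed this condition is open, and elliptics of order $2$ occur only on a null set.

The twists about non-separating curves generate $\mcg(S)$, so a mapping class fixing all these curves is central. Hence there are $\varphi \in N$ and a non-separating curve $d$ such that $d' = \varphi(d)$ is distinct from $d$. By lemmas \ref{lem:nonempty} and \ref{lem:independent}, choose $x = [\rho] \in E_d$ with $\theta = \theta_d(x) \notin 2\pi\Q$. Write $x_s = \Phi_d^s x = [\rho_s]$. If $d'$ is elliptic at some $x_s$, then the pair $d,d'$ will do. So assume that $\rho_s(d')$ has real eigenvalues for every $s$.

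Choose a curve $c$ with $i(c,d) = 1$, and put
\[
a_n = T_d^{-n}(c), \qquad b_n = T_{d'}^{-n}(c).
\]
These non-separating curves lie in the same $N$-orbit, since $T_{d'}^{-n} T_d^n = \varphi T_d^{-n} \varphi^{-1} T_d^n \in N$. In $\PML$ the $a_n$ converge to $d$, while the $b_n$ either converge to $d'$ or all equal $c$. So $a_n$ and $b_n$ are distinct for large $n$.

\emph{Where $a_n$ is elliptic.} By (\ref{sinusoid}) the trace of $\rho_s(c)$ vanishes at some $s_0$. Choose $\epsilon > 0$ so that $c$ is elliptic at $x_s$ whenever $|s - s_0| < 2\epsilon$. By (\ref{rotation}), the holonomy of $a_n$ at $x_s$ is conjugate to that of $c$ at $x_{s+n\theta}$. Thus $a_n$ is elliptic at $x_s$ whenever $s + n\theta$ is within $2\epsilon$ of $s_0$ modulo $2\pi$.

\emph{Where $b_n$ is elliptic.} Let $\gamma \in \pi_1(S)$ represent $c$. By (\ref{dehn}), $b_n$ is represented by $d_1^n \cdots d_m^n \gamma$, where the $d_j$ are fixed conjugates of $(d')^{\pm 1}$. Lift $\rho_s(d_j)$ and $\rho_s(\gamma)$ to continuous paths $D_j(s)$ and $C(s)$ in $SL_2\R$. For \emph{even} $n > 0$ put
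\[
u_n(s) = \Tr \left( D_1(s)^n \cdots D_m(s)^n \, C(s) \right).
\]
We have $D_j(s+2\pi) = \pm D_j(s)$. Since $c$ crosses $d$ once, we have $C(s+2\pi) = -C(s)$. Hence $u_n(s+2\pi) = -u_n(s)$.

Fix $s$. All the $D_j(s)$ have eigenvalues of the form $\pm\lambda^{\pm 1}$, for one real $\lambda \geq 1$. So, as a function of even $n$, $u_n(s)$ is a finite sum of terms $p_k(n) \lambda^{kn}$ with $k \in \Z$ and $p_k$ a real polynomial. Its sign is therefore eventually constant. Call this eventual sign $\sigma(s) \in \{-1,0,1\}$; then $\sigma(s+2\pi) = -\sigma(s)$.

If $\sigma$ vanishes somewhere, let $s_\infty$ be such a point. Otherwise the sets $\{\sigma = 1\}$ and $\{\sigma = -1\}$ are non-empty and cover $\R$, and we let $s_\infty$ be a point in the closure of both. In either case, using the intermediate value theorem in the second, $u_n$ has a zero $s_n$ within $\epsilon$ of $s_\infty$ for all large even $n$. The curve $b_n$ is elliptic at $x_{s_n}$.

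\emph{Lining them up.} Since $\theta \notin 2\pi\Q$, there are arbitrarily large even $n$ for which $s_\infty + n\theta$ is within $\epsilon$ of $s_0$ modulo $2\pi$. For such $n$, both $a_n$ and $b_n$ are elliptic at $x_{s_n}$.
\end{proof}

\section{Listening to a Dehn twist}
\label{sec:frequencies}

\subsection{Letting the whole group act}

Let $N$ act isometrically on a separable metric space $(M, d_M)$, and let $\Psi: \NH_e \To M$ be measurable and equivariant. We may assume $d_M \leq 1$. After discarding a $\mcg(S)$-invariant null set, we may also assume that $\Psi$ is Borel and exactly equivariant.

Only $N$ acts on $M$, but we want to apply Dehn twists. So let $Y = M^{\mcg(S)}$, with $\mcg(S)$ acting by $(\psi y)_\varphi = y_{\varphi\psi}$, and define
\[
F: \NH_e \To Y, \qquad F(x)_\varphi = \Psi(\varphi x).
\]
Then $F$ is $\mcg(S)$-equivariant. Choose positive weights $w_\varphi$ with sum $1$, and put
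\[
d_Y(y,y') = \sum_\varphi w_\varphi \, d_M(y_\varphi, y'_\varphi), \qquad D(x,x') = d_Y(F(x), F(x')).
\]
The metric space $(Y,d_Y)$ is separable. For $\nu \in N$ we have $F(\nu x)_\varphi = (\varphi\nu\varphi^{-1}) F(x)_\varphi$, and $\varphi\nu\varphi^{-1} \in N$ is an isometry of $M$. Hence
\begin{equation}
\label{invariance}
D(\nu x, \nu x') = D(x,x') \qquad \text{for } \nu \in N.
\end{equation}

For a non-separating curve $a$ and $y,y' \in Y$, let $\Sigma_a(y,y')$ be the set of $\omega \in \R/2\pi\Z$ for which the averages
\[
\frac{1}{L} \sum_{n=0}^{L-1} d_Y \left( T_a^n y, T_a^n y' \right) e^{-in\omega}
\]
do not tend to $0$ as $L \to \infty$. We call these the \emph{frequencies} of $T_a$ at $(y,y')$. When $y = F(x)$ and $y' = F(x')$, the sequence being averaged is $D(T_a^n x, T_a^n x')$. What matters is that the frequencies depend only on $F(x)$ and $F(x')$, and not otherwise on $x$ and $x'$.

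\subsection{Frequencies and rotation angles}

For $x,x' \in E_a$ let $\hat D_{k,k'}(x,x')$, for $k,k' \in \Z$, be the Fourier coefficients of the function $(s,s') \mapsto D(\Phi_a^s x, \Phi_a^{s'} x')$ on the $2$-torus. The next lemma is a special case of the Wiener--Wintner theorem \cite{WW}.

\begin{lem}
\label{lem:WW}
For almost every $(x,x') \in E_a \times E_a$,
\[
\Sigma_a(F(x),F(x')) = \left\{ k\theta_a(x) + k'\theta_a(x') \; : \; \hat D_{k,k'}(x,x') \neq 0 \right\}.
\]
\end{lem}

\begin{proof}
By (\ref{rotation}), the diagonal action of $T_a$ rotates each product of two $a$-circles by the vector $(\theta_a(x), \theta_a(x'))$. By lemma \ref{lem:independent}, for almost every such torus this rotation is ergodic and the numbers $k\theta_a(x) + k'\theta_a(x')$ are distinct modulo $2\pi$.

On such a torus, suppose first that $D$ is replaced by a trigonometric polynomial. Summing geometric series, the averages converge to the $(k,k')$ coefficient if $\omega = k\theta_a(x) + k'\theta_a(x')$, and to $0$ if $\omega$ is not of this form.

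Now let $p_j$ be the Fej\'er means of $D$ on the torus. Apply Birkhoff's theorem to each $|D - p_j|$. For almost every starting point, and for all $j$ and $\omega$ at once, the averages for $D$ and for $p_j$ differ asymptotically by at most $\|D - p_j\|_{L^1}$. This tends to $0$, so the same description of the limits holds for $D$. Fubini's theorem completes the proof.
\end{proof}

Call a point $x \in E_a$ \emph{$a$-idle} if $F(\Phi_a^s x) = F(x)$ for almost every $s$. Let $I_a$ be the set of $a$-idle points. If $x$ is $a$-idle then so is almost every point of its $a$-circle, with the same value of $F$. Since $T_a$ preserves each $a$-circle and preserves $\mu$, it follows that
\begin{equation}
\label{fixed}
T_a F(x) = F(x) \qquad \text{for almost every } x \in I_a.
\end{equation}

\begin{lem}
\label{lem:criterion}
Let $C \subset E_a$ be measurable. Suppose that $\Sigma_a(F(x),F(x')) \subset \Z\,\theta_a(x')$ for almost every $(x,x') \in C \times C$. Then almost every point of $C$ is $a$-idle.
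\end{lem}

\begin{proof}
By lemma \ref{lem:WW} and the independence of $2\pi, \theta_a(x), \theta_a(x')$, for almost every pair in $C \times C$ we have $\hat D_{k,k'} = 0$ whenever $k \neq 0$. So on the torus through the pair, $D$ agrees almost everywhere with a function of the second variable alone. By Fubini's theorem, for almost every $x \in C$ and almost every $s$,
\[
D(\Phi_a^s x, x') = D(x,x') \qquad \text{for almost every } x' \in C.
\]
As $Y$ is separable, for almost every $x \in C$ and every $\epsilon > 0$ the set of $x' \in C$ with $D(x,x') < \epsilon$ has positive measure. Choosing such an $x'$ which also satisfies the displayed equation gives $D(\Phi_a^s x, x) < 2\epsilon$. As $\epsilon$ is arbitrary, $F(\Phi_a^s x) = F(x)$.
\end{proof}

\subsection{Idleness exists, and is contagious}

\begin{lem}
\label{lem:exists}
If $a,b$ are distinct non-separating curves in the same $N$-orbit, then almost every point of $E_a \cap E_b$ is $a$-idle.
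\end{lem}

\begin{proof}
We have $T_b^n T_a^{-n} \in N$ for every $n$. By (\ref{invariance}), $D(T_a^n x, T_a^n x') = D(T_b^n x, T_b^n x')$, so $T_a$ and $T_b$ have the same frequencies at $(F(x),F(x'))$. By lemma \ref{lem:WW}, for almost every pair in $(E_a \cap E_b)^2$ these frequencies lie in
\[
\left( \Z\,\theta_a(x) + \Z\,\theta_a(x') \right) \cap \left( \Z\,\theta_b(x) + \Z\,\theta_b(x') \right) \subset \R/2\pi\Z.
\]
This intersection is $\{0\}$ by the independence of the numbers (\ref{five}). Apply lemma \ref{lem:criterion}.
\end{proof}

The next lemma requires no relation between the two curves modulo $N$. Moving along an idle $a$-circle changes the angle of a crossing curve without changing $F$, so that angle cannot show up among the frequencies.

\begin{lem}
\label{lem:contagious}
If $i(a,b) = 1$, then almost every point of $I_a \cap E_b$ is $b$-idle.
\end{lem}

\begin{proof}
Let $C = I_a \cap E_b$, and write $x_s = \Phi_a^s x$. By Fubini's theorem, for almost every $(x,x') \in C \times C$ the following hold for almost every small $s$:
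\begin{itemize}
\item $x_s \in E_b$ and $F(x_s) = F(x)$;
\item the conclusion of lemma \ref{lem:WW}, for the curve $b$, is valid at both $(x,x')$ and $(x_s,x')$.
\end{itemize}
For such $s$,
\[
\Sigma_b(F(x),F(x')) \subset \left( \Z\,\theta_b(x) + \Z\,\theta_b(x') \right) \cap \left( \Z\,\theta_b(x_s) + \Z\,\theta_b(x') \right).
\]
By (\ref{sinusoid}), $\theta_b(x_s)$ is a non-constant analytic function of small $s$. So for all but countably many $s$ it lies outside the rational span of $2\pi, \theta_b(x), \theta_b(x')$. For these $s$ the intersection above is $\Z\,\theta_b(x')$. Apply lemma \ref{lem:criterion} to the curve $b$.
\end{proof}

\section{From one circle to almost everywhere}
\label{sec:together}

We need one fact about generators.

\begin{lem}
\label{lem:generate}
Let $a$ be non-separating. Then $\mcg(S)$ is generated by $T_a$ and the twists $T_b$ with $i(a,b) = 1$.
\end{lem}

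\begin{proof}
Let $G$ be the subgroup they generate. Let $c$ be a non-separating curve distinct and disjoint from $a$, and choose a curve $b$ crossing each of $a$ and $c$ once. Then $T_c(b)$ also crosses $a$ once, so $T_c T_b T_c^{-1} \in G$. By the braid relation this element equals $T_b^{-1} T_c T_b$, so $T_c \in G$.

Thus $G$ contains the twist about every non-separating curve meeting $a$ at most once. These include a set of Humphries generators.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
We first prove part 3. Given $\Psi$, define $F$ as in section \ref{sec:frequencies}. By proposition \ref{prop:two} and lemma \ref{lem:exists}, there is a non-separating curve $a$ with $\mu(I_a) > 0$.

Let $b$ be any curve with $i(a,b) = 1$. By lemma \ref{lem:contagious} and (\ref{fixed}), $T_b$ fixes $F(z)$ for all $z \in I_a \cap E_b$ outside a null set $R$. For almost every $x \in I_a$, the $a$-circle of $x$ meets $E_b$ for a set of times of positive measure, by (\ref{sinusoid}). It meets $R$ only for a null set of times, by Fubini's theorem. So it contains a point $z \in (I_a \cap E_b) \setminus R$ with $F(z) = F(x)$. Hence $T_b$ fixes $F(x)$.

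There are only countably many $b$, and $T_a$ also fixes $F(x)$ by (\ref{fixed}). By lemma \ref{lem:generate}, for almost every $x \in I_a$ the point $F(x)$ is fixed by all of $\mcg(S)$.

Now the set of $x \in \NH_e$ for which $F(x)$ is fixed by $\mcg(S)$ is invariant, and we have shown that it has positive measure. By theorem \ref{thm:MW} it is conull. Thus $\Psi(\varphi x) = \Psi(x)$ for almost every $x$ and every $\varphi \in \mcg(S)$. By theorem \ref{thm:MW} again, $\Psi$ is almost everywhere constant.

For part 2, let $A \subset \NH_e \times Z$ be measurable and $N$-invariant. Sending $x$ to the indicator function of the slice $A_x$ gives a measurable equivariant map $\NH_e \To L^2(Z)$. By part 3 it is constant. So up to a null set $A = \NH_e \times B$ with $B$ invariant, and $B$ is null or conull. Part 1 is the case where $Z$ is a point.
\end{proof}

Corollary \ref{cor:components} follows at once, since $\NH_e = X_e$ in the cases listed. Part 2 also gives results for larger target groups. For instance, let $g \geq 3$ and take for $Z$ the $SU(2)$ character variety. By \cite{FM}, the Johnson kernel is ergodic on $Z$. It is therefore ergodic on $X_0 \times Z$, that is, on the Euler class zero characters into $PSL_2\R \times SU(2)$.

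\begin{proof}[Proof of corollary \ref{cor:homology}]
Let $N$ be the Torelli group. Each primitive class is represented by a non-separating curve $a$, suitably oriented. By ergodicity, for almost every $x \in \NH_e$ the orbit $Nx$ meets every set in a countable basis of the open set $E_a$. By lemma \ref{lem:independent}, $\theta_a$ then takes infinitely many values on $Nx \cap E_a$. But $\theta_a(\varphi x)$ is the rotation angle at $x$ of the oriented curve $\varphi^{-1}(a)$, which is homologous to $a$. So infinitely many such curves are elliptic at $x$. There are only countably many classes to consider.
\end{proof}

\section{When the budget is too small}
\label{sec:converse}

We now prove theorem \ref{thm:converse}, by showing that the elliptic curves of a character can all be confined to a small part of $\PML$.

Gallo--Kapovich--Marden \cite{GKM} proved that a non-elementary representation of $\pi_1(S)$ admits a pants decomposition on whose pieces it is Schottky. Le Fils \cite{LeFils} found the only exceptions, which are in genus $2$ and are not faithful. We use only this consequence: a faithful representation into $PSL_2\R$ takes all the curves of some pants decomposition to hyperbolic elements.

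\begin{lem}
\label{lem:hyperbolic}
There are non-empty open sets $O \subset X_e$ and $U_0 \subset \PML$, with $O \subset \NH_e$, such that every curve in $U_0$ is hyperbolic at every point of $O$.
\end{lem}

\begin{proof}
By lemma \ref{lem:nonempty} and theorem \ref{thm:DK}, choose a faithful $\rho$ with $[\rho] \in E_a$, for some non-separating $a$. Take a pants decomposition whose curves are hyperbolic under $\rho$. Let $(m_i,t_i)$ be the associated Dehn--Thurston intersection and twist coordinates \cite{PH}. The inequalities $m_i > 0$ and $t_i > n \, m_i$, for all $i$, define a non-empty open set $U(n) \subset \PML$.

A curve in $U(n)$ alternately crosses a pair of pants, along one of finitely many essential arcs, and winds at least $n$ times around a pants curve. So it is represented by a cyclic word
\[
\alpha_1^{k_1} \beta_1 \, \alpha_2^{k_2} \beta_2 \cdots \alpha_r^{k_r} \beta_r, \qquad k_j \geq n,
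\]
where each $\alpha_j$ represents a pants curve with some orientation. The triples $(\alpha_j, \beta_j, \alpha_{j+1})$ come from a finite list which depends neither on the curve nor on $n$.

For each triple $(\alpha,\beta,\alpha')$ in the list, $\alpha$ and $\beta\alpha'\beta^{-1}$ stabilise different lifts of pants curves, because the arcs are essential. As in lemma \ref{lem:nonconstant}, their images under $\rho$ have no common fixed point. So we can choose small closed intervals $J(\alpha) \subset \partial\hyp^2$ about the attracting fixed points of the $\rho(\alpha)$, such that $\rho(\beta) J(\alpha')$ misses the repelling fixed point of $\rho(\alpha)$ for every triple. For large $n$, and every triple, we then have
\[
\rho(\alpha) J(\alpha) \subset \operatorname{int} J(\alpha), \qquad \rho(\alpha^n \beta) J(\alpha') \subset \operatorname{int} J(\alpha).
\]
These are finitely many open conditions, so they hold for representatives of all characters in a neighbourhood $O \subset E_a$ of $[\rho]$. They imply that the image of each word above maps $J(\alpha_1)$ into its own interior, and so is hyperbolic. Take $U_0 = U(n)$.
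\end{proof}

\begin{proof}[Proof of theorem \ref{thm:converse}]
Suppose that the $H$-orbit of a non-separating curve $a$ misses a non-empty open set $U \subset \PML$. Pairs of fixed points of pseudo-Anosov maps are dense in $\PML \times \PML$, and these maps have north--south dynamics \cite{MP}. So some mapping class $\varphi$ takes $\PML \setminus U_0$ into $U$.

If a curve $b$ lies outside $U$, then $\varphi^{-1}(b) \in U_0$, so $b$ is hyperbolic at every point of $\varphi O$. Thus $\varphi O$ is disjoint from the $H$-invariant set $\bigcup_{h \in H} E_{h(a)}$. Both are non-empty open sets contained in $\NH_e$, so $H$ is not ergodic.
\end{proof}

The same argument shows that in part 2 of theorem \ref{thm:main} the measure on $Z$ must be finite. Confining elliptic curves to two disjoint open sets in $\PML$ gives an open set of pairs in $\NH_e \times \NH_e$ with no elliptic curve in common. It is disjoint from the invariant open set $\bigcup_a E_a \times E_a$.

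\end{document}
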